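\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\cN{\mathcal{N}}

\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\Spin{Spin}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\vol{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Analytic compactifications]{Analytic compactifications of complex homogeneous spaces of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that a non-compact quotient of a connected complex Lie group by a
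  lattice is never the complement of an analytic subset in a compact complex
  space. For equivariant compactifications, this was shown by Winkelmann. The
  result also holds for standard complex Clifford--Klein forms of finite
  volume. For $\SL_2(\CC)$, we show that such a quotient is not even an open
  subset of a compact complex space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note deals with the existence of analytic compactifications of
\emph{complex homogeneous spaces of finite volume}. By this we mean quotients
$G/H$ of a connected complex Lie group by a closed complex subgroup that carry
a finite non-zero $G$-invariant measure. Each of them is the quotient of a
complex Lie group by a lattice. The basic non-compact examples are
$\SL_m(\CC)/\SL_m(\ZZ[i])$ for $m \ge 2$; see \cite{Win98} for the general
theory.

A \emph{compactification} of a connected complex manifold $X$ is an
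irreducible compact complex space that contains $X$ as the complement of an
analytic subset. It is \emph{equivariant} for a given group action on $X$ if
the action extends holomorphically to it.

In K\"ahler geometry, finite volume often produces a compactification. This is
so for arithmetic quotients of bounded symmetric domains \cite{BB66}, and for
complete K\"ahler manifolds of pinched negative curvature \cite{SY82}. Among
quotients of complex Lie groups, there are compactifiable examples of infinite
volume. For instance, $\PSL_2(\CC)/\Gamma$ has an equivariant compactification
whenever $\Gamma$ is a convex cocompact Kleinian group (see \cite{Gui07}).

For lattices, three special kinds of compactification have been ruled out. If
$G$ is semisimple, then $G/\Gamma$ contains no analytic hypersurface
\cite{HM83} and has no K\"ahler metric \cite{BO88}, so a compactification can
be neither Moishezon nor K\"ahler. For arbitrary $G$, Winkelmann \cite{Win00}
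proved that $G/\Gamma$ has no equivariant open embedding into a larger complex
space.

To our knowledge, it has remained open whether there is any compactification
at all, even for $\SL_2(\CC)/\SL_2(\ZZ[i])$. The vector fields of the action
could have essential singularities along the boundary, as happens for the
translations of $\CC^2 \subset \PP^2$ after a suitable transcendental change
of coordinates. Thus the question does not reduce directly to the equivariant
case.

We answer it for all lattices, and also for a class of locally homogeneous
spaces. Let $H \subset G$ be connected complex reductive algebraic groups, and
let $L \subset G$ be a closed real subgroup acting properly and cocompactly on
$G/H$. If $\Gamma$ is a lattice in $L$ that acts freely on $G/H$, we call
$\Gamma \backslash G/H$ a \emph{standard complex Clifford--Klein form of
  finite volume}. An example is given by the complex sphere
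$\SO_8(\CC)/\SO_7(\CC)$ with $L=\Spin(1,7)$; see \cite{KY05}.

\begin{theorem}\label{thm:main}
  Let $X$ be a non-compact manifold that is either a complex homogeneous space
  of finite volume or a standard complex Clifford--Klein form of finite
  volume. Then $X$ has no compactification. More precisely, the following
  hold.
  \begin{enumerate}
  \item\label{item:end} If $X$ is the complement of a compact analytic subset
    $A$ in an irreducible complex space, then $A$ is empty.
  \item\label{item:cover} No connected complex manifold of the same dimension
    that maps properly and holomorphically onto $X$ has a compactification.
  \item\label{item:open} Suppose that $X=G/\Gamma$, where $\Gamma$ is a lattice
    and the quotient of $G$ by its radical is locally isomorphic to
    $\SL_2(\CC)$. Then $X$ is not biholomorphic to any open subset of a compact
    complex space.
  \end{enumerate}
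\end{theorem}

Part (\ref{item:end}) says that not even one end of $X$ can be filled in. The
compactness of $A$ is essential: Proposition~\ref{prop:partial} gives an
example with a non-compact divisor as boundary. In particular, the statement of
\cite{Win00} becomes false if one only deletes the word ``equivariant''. For
$G=\SL_2(\CC)$, the conclusion of (\ref{item:open}) holds for every discrete
subgroup with a cusp of rank two (Theorem~\ref{thm:SL2}). We do not know
whether it holds for lattices in arbitrary groups.

The proof compares two properties of the invariant holomorphic form $\omega$
of top degree. Since the volume is finite, $\omega$ is square-integrable, and
this forces it to be exact near any compact analytic boundary. On the other
hand, maximal compact subgroups provide cycles arbitrarily far out in $X$ on
which $\omega$ has non-zero periods. The first step is the analytic counterpart
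of the familiar fact that a square-integrable canonical form on a smooth
algebraic variety is cohomologous to a compactly supported form. It needs
neither Hodge theory nor a metric on the compactification.

A related problem concerns quotients of non-classical flag domains. Griffiths,
Robles and Toledo \cite{GRT14} proved that these are not algebraic, and Liu and
Shen \cite{LS24} excluded compactifications in Fujiki's class $\mathcal{C}$.
Our argument requires a holomorphic form of top degree and does not apply to
those spaces.

Section~\ref{Section:general} contains the obstruction, together with a
condition under which a boundary is automatically analytic. In
Section~\ref{Section:SL2} we apply both to quotients of $\SL_2(\CC)$. Arbitrary
groups are treated in Section~\ref{Section:volume}, which ends with the proof
of Theorem~\ref{thm:main}. All complex spaces are reduced, Hausdorff and second
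countable, and analytic subsets are closed. Differential forms are smooth and
complex-valued, and exactness refers to the de Rham differential. A sequence
\emph{diverges} if it eventually leaves every compact subset.

\section{Generalities on compactifications}\label{Section:general}

\subsection{Extensions and their boundaries}
It is convenient to allow ambient spaces that are not compact and boundaries
that are not analytic.

\begin{definition}
  An \emph{extension} of a connected complex manifold $X$ is an irreducible
  complex space $Y$ containing $X$ as an open subspace. Its \emph{boundary} is
  the closed set $Y \setminus X$.
\end{definition}

Irreducibility is no restriction here. If $X$ is open in an arbitrary complex
space, then it lies in the smooth locus, and hence in a single irreducible
component.

We use two forms of Hironaka's resolution of singularities for complex spaces
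(see \cite{BM97}). First, a compact complex space has a resolution that is an
isomorphism over the smooth locus. Second, let $A$ be a nowhere dense compact
analytic subset of $Y$ such that $Y \setminus A$ is smooth. Then every
sufficiently small open neighbourhood $W$ of $A$ admits a proper holomorphic
map $\pi:\widetilde W \to W$ from a manifold such that $\pi$ is an isomorphism
over $W \setminus A$ and $\pi^{-1}(A)$ is a normal crossings divisor.

The next lemma rests on Rad\'o's theorem \cite[Theorem~15.1.7]{Rud80}: a
continuous function on a complex manifold that is holomorphic outside its zero
set is holomorphic everywhere.

\begin{lemma}\label{lem:rado}
  Let $X$ be a connected complex manifold. Let $U \subset X$ be a connected
  open subset whose frontier $\Sigma$ is compact and whose closure is not.
  Suppose that there is a holomorphic map $f:U \to \CC^k \setminus \{0\}$ that
  tends to $0$ along every sequence in $U$ that diverges in $X$.

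  If $X$ has a compact extension, then it has an extension $X \cup A$ whose
  boundary $A$ is non-empty, compact and analytic, and in which $U \cup A$ is
  open.
\end{lemma}

\begin{proof}
  Let $Y$ be a compact extension. After resolving singularities, we may assume
  that $Y$ is a connected manifold. The closure of $U$ in $Y$ is $U \cup \Sigma
  \cup A$ for a compact set $A \subset Y \setminus X$. As $U \cup \Sigma$ is
  not compact, $A$ is non-empty.

  Extend $f$ by zero to $Y \setminus \Sigma$. A sequence in $U$ that converges
  to a point of $A$ diverges in $X$, so the extended map is continuous. By
  Rad\'o's theorem, applied to each coordinate, it is holomorphic.

  Let $W$ be the connected component of $Y \setminus \Sigma$ containing $U$.
  It is closed in $Y \setminus \Sigma$, so it contains $A$. The set $W
  \setminus U$ is the zero set of $f$ in $W$, hence is analytic and nowhere
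  dense. Therefore $W$ lies in the closure of $U$, which gives $W=U \cup A$.
  The connected open subset $X \cup W=X \cup A$ of $Y$ is the required
  extension.
\end{proof}

\subsection{Canonical forms near the boundary}
A \emph{canonical form} on a complex manifold of dimension $n$ is a holomorphic
$n$-form $\omega$. It is closed, and it defines a measure
$|\omega|^2=i^{n^2}\omega \wedge \overline\omega$. We call $\omega$
\emph{square-integrable} if this measure is finite. No metric enters this
condition, so it can be read in the charts of any extension.

We need a Poincar\'e lemma for forms vanishing along a normal crossings
divisor. The local argument is standard; compare \cite[Section~1]{Fri83}.

\begin{lemma}\label{lem:poincare}
  Let $D$ be a compact normal crossings divisor in a complex manifold. Let
  $\alpha$ be a closed form of positive degree near $D$ whose pull-back to the
  smooth locus of $D$ vanishes. Then $\alpha$ is exact on a neighbourhood of
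  $D$.
\end{lemma}

\begin{proof}
  For $x \in D$, let $\cN^p_x$ be the space of germs at $x$ of $p$-forms on the
  ambient manifold whose pull-back to the smooth locus of $D$ vanishes. These
  are the stalks of a complex of sheaves on $D$,
  \begin{equation}\label{eq:complex}
    0 \to \cN^0 \xrightarrow{d} \cN^1 \xrightarrow{d} \cN^2 \to \cdots.
  \end{equation}
  We claim that it is exact. In degree $0$, a constant germ that vanishes on
  $D$ is zero. In positive degree, choose coordinates centred at $x$ in which
  $D$ is a union of coordinate hyperplanes. Let $m_t(z)=tz$ and let $\theta$ be
  the real radial vector field. A closed germ $\eta$ has the primitive
  \begin{equation*}
    \int_0^1 m_t^*(\iota_\theta \eta)\,\frac{dt}{t}.
  \end{equation*}
  The maps $m_t$ preserve each coordinate hyperplane, and $\theta$ is tangent
  to it. So if $\eta \in \cN^p_x$, this primitive lies in $\cN^{p-1}_x$. This
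  proves the claim.

  Each $\cN^p$ is stable under multiplication by smooth functions, hence is
  fine. Thus (\ref{eq:complex}) is a fine resolution of the zero sheaf, and its
  complex of global sections is exact. Finally, since $D$ is compact, a global
  section of $\cN^p$ is the germ along $D$ of a form defined on a neighbourhood
  of $D$ (see \cite[Section~II.3.3]{God58}). Applying this to the section
  defined by $\alpha$ gives the result.
\end{proof}

\begin{proposition}\label{prop:exact}
  Let $Y$ be an extension of $X$ with compact analytic boundary $A$. Let
  $\omega$ be a canonical form on $X$ that is square-integrable on $W \setminus
  A$ for some open neighbourhood $W$ of $A$. Then $\omega$ is exact on $V
  \setminus A$ for some open neighbourhood $V$ of $A$.
\end{proposition}

\begin{proof}
  After shrinking $W$, choose a resolution $\pi:\widetilde W \to W$ as above
  and put $D=\pi^{-1}(A)$. This is a compact normal crossings divisor.

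  We recall why $\pi^*\omega$ extends holomorphically across $D$. In a
  coordinate polydisc with $D \subset \{z_1 \cdots z_n=0\}$, write
  $\pi^*\omega=\varphi\,dz_1 \wedge \dots \wedge dz_n$ and expand
  $\varphi=\sum_{m \in \ZZ^n} a_m z^m$. By Parseval's identity,
  \begin{equation*}
    \sum_{m \in \ZZ^n} |a_m|^2 \int |z^m|^2=\int |\varphi|^2<\infty.
  \end{equation*}
  The integral of $|z^m|^2$ is infinite as soon as some $m_j$ is negative.
  Hence $a_m=0$ for all such $m$, and $\varphi$ is holomorphic.

  The extended form is closed and of type $(n,0)$. Its pull-back to the smooth
  locus of $D$ vanishes, as this is a complex manifold of dimension $n-1$. By
  Lemma~\ref{lem:poincare}, it is exact on an open neighbourhood $\widetilde V$
  of $D$. Since $\pi$ is proper, $V=W \setminus \pi(\widetilde W \setminus
  \widetilde V)$ is an open neighbourhood of $A$, and $\omega$ is exact on $V
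  \setminus A$.
\end{proof}

We turn this into an obstruction by means of the following notion.

\begin{definition}\label{def:nonexact}
  A closed form $\omega$ on $X$ is \emph{non-exact at infinity} if every
  compact set $Q \subset X$ is contained in a compact set $Q' \subset X$ with
  the following property. For each $x \in X \setminus Q'$, the form $\omega$ is
  not exact on the connected component of $X \setminus Q$ containing $x$.
\end{definition}

\begin{proposition}\label{prop:criterion}
  In the situation of Proposition~\ref{prop:exact}, suppose that $\omega$ is
  non-exact at infinity. Then $A$ is empty.
\end{proposition}

\begin{proof}
  Choose $V$ as in Proposition~\ref{prop:exact} and relatively compact in $Y$.
  Its frontier $Q$ is a compact subset of $X$. Let $Q'$ be given by
  Definition~\ref{def:nonexact}.

  Suppose that $A$ is non-empty. The open set $V \setminus Q'$ contains $A$,
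  and $X$ is dense in $Y$, so there is a point $x \in X \cap (V \setminus Q')$.
  The component of $X \setminus Q$ containing $x$ meets $V$ and avoids its
  frontier. It therefore lies in $V \setminus A$, where $\omega$ is exact. This
  contradicts the choice of $Q'$.
\end{proof}

\subsection{Periods of invariant forms}
All the periods that we use come from the following well-known observation.

\begin{lemma}\label{lem:period}
  Let $H \subset G$ be connected complex reductive algebraic groups, with
  maximal compact subgroups $K_H \subset K$. Then $G/H$ carries a nowhere
  vanishing $G$-invariant canonical form $\omega$. The submanifold $K/K_H$ is
  orientable, and
  \begin{equation*}
    \int_{K/K_H} \omega \ne 0.
  \end{equation*}
  If $H$ is trivial, then $\omega$ is also invariant under right translations.
\end{lemma}

\begin{proof}
  The adjoint representation of a connected reductive group has determinant
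  $1$. Hence $H$ acts with determinant $1$ on $\fg/\fh$, which gives $\omega$.
  The same fact gives the last assertion.

  The tangent space of $K/K_H$ at the base point is a real form of $\fg/\fh$. A
  real basis of it is thus a complex basis of $\fg/\fh$, and after scaling we
  may assume that $\omega$ takes the value $1$ on this basis. By
  $K$-invariance, the restriction of $\omega$ to $K/K_H$ is then a real, nowhere
  vanishing form of top degree. It defines an orientation for which its
  integral is positive.
\end{proof}

\section{Quotients of $\SL_2(\CC)$}\label{Section:SL2}

In this section $G=\SL_2(\CC)$, and $X=G/\Gamma$ for a discrete subgroup
$\Gamma$. The form $\omega$ of Lemma~\ref{lem:period} descends to $X$. We say
that $\Gamma$ has a \emph{cusp of rank two} if it contains a subgroup of
unipotent elements isomorphic to $\ZZ^2$. This holds for every lattice that is
not cocompact \cite[Chapter~2]{EGM98}. We first describe the corresponding end
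of $X$.

\begin{lemma}\label{lem:cusp}
  If $\Gamma$ has a cusp of rank two, then there are $U \subset X$ and $f:U \to
  \CC^2 \setminus \{0\}$ as in Lemma~\ref{lem:rado} such that $\omega$ is
  square-integrable on $U$.
\end{lemma}

\begin{proof}
  Let $N \subset G$ be the group of matrices
  $n(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. After
  conjugation, we have $\Gamma \cap N=n(\Omega)$ for a lattice $\Omega \subset
  \CC$. Write $v(g)=(x,y)$ for the first column of $g \in G$. Then
  \begin{equation}\label{eq:bundle}
    v:G/(\Gamma \cap N) \to G/N=\CC^2 \setminus \{0\}
  \end{equation}
  is a principal bundle under the elliptic curve $E=\CC/\Omega$.

  Let $\Gamma_\infty$ be the group of upper triangular matrices in $\Gamma$.
  If $\gamma \in \Gamma_\infty$ has diagonal entries $a,a^{-1}$, then
  $v(g\gamma)=a\,v(g)$ and $a^2\Omega=\Omega$. The order of $a^2$ thus divides
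  $4$ or $6$, so $a^{24}=1$. It follows that
  \begin{equation*}
    r=\|v\| \qquad \text{and} \qquad f=(x^{24},y^{24})
  \end{equation*}
  are well defined on $G/\Gamma_\infty$. Since (\ref{eq:bundle}) has compact
  fibres, the map $r:G/\Gamma_\infty \to (0,\infty)$ is proper.

  Fix a non-zero $\lambda \in \Omega$ and $\varepsilon>0$ with
  $\varepsilon^2|\lambda|<1$. Let $T \subset G/\Gamma_\infty$ be the set where
  $r \le \varepsilon$. By Shimizu's lemma \cite[Section~2.3]{EGM98}, the lower
  left entry $c$ of any $\gamma \in \Gamma \setminus \Gamma_\infty$ satisfies
  $|c\lambda| \ge 1$. If $v(g)$ and $v(g\gamma)$ both have norm at most
  $\varepsilon$, then
  \begin{equation*}
    |c|=|\det(v(g),v(g\gamma))| \le \varepsilon^2,
  \end{equation*}
  and so $\gamma \in \Gamma_\infty$. Hence $T \to X$ is injective.

  Next, suppose that $v(g_j) \to 0$. The formula
  \begin{equation*}
    g\,n(\lambda)\,g^{-1}=1+\lambda
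    \begin{pmatrix}
      -xy & x^2\\
      -y^2 & xy
    \end{pmatrix}
  \end{equation*}
  shows that $g_j n(\lambda) g_j^{-1} \to 1$. If $g_j\gamma_j$ converged along
  a subsequence for some $\gamma_j \in \Gamma$, then the non-trivial elements
  $\gamma_j^{-1} n(\lambda) \gamma_j$ of $\Gamma$ would tend to $1$ along it.
  This is impossible, so $g_j\Gamma$ diverges in $X$.

  Thus $T \to X$ is a closed embedding, and a sequence in $T$ diverges in $X$
  precisely when $r$ tends to $0$. The set $U=\{r<\varepsilon\}$ is open in
  $X$, and it is connected by (\ref{eq:bundle}). Its frontier
  $\{r=\varepsilon\}$ is compact and its closure $T$ is not. So $U$ and $f$ are
  as in Lemma~\ref{lem:rado}.

  Finally, the image of $|\omega|^2$ under the proper map (\ref{eq:bundle}) is
  a $G$-invariant Radon measure, hence a multiple of Lebesgue measure. A ball
  has finite Lebesgue measure, so $\omega$ is square-integrable on $U$.
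\end{proof}

\begin{theorem}\label{thm:SL2}
  If a discrete subgroup $\Gamma \subset \SL_2(\CC)$ has a cusp of rank two,
  then $\SL_2(\CC)/\Gamma$ is not biholomorphic to an open subset of a compact
  complex space.
\end{theorem}

\begin{proof}
  We first check that $\omega$ is non-exact at infinity. Let $K=\SU(2)$. Given
  a compact set $Q \subset X$, put $Q'=KQ$. If $g\Gamma \notin Q'$, then the
  image of the map $K \to X$, $k \mapsto kg\Gamma$, is connected, contains
  $g\Gamma$ and avoids $Q$. By Lemma~\ref{lem:period}, the pull-back of
  $\omega$ under this map has non-zero integral. By Stokes' theorem, $\omega$
  is not exact on the component of $X \setminus Q$ containing $g\Gamma$.

  Now suppose that $X$ has a compact extension. By Lemmas~\ref{lem:rado} and
  \ref{lem:cusp}, it has an extension with a non-empty compact analytic
  boundary near which $\omega$ is square-integrable. This contradicts
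  Proposition~\ref{prop:criterion}.
\end{proof}

The obstruction is not a topological one. If $\Gamma_\infty=\Gamma \cap N$,
then $U$ is a principal $E$-bundle over a punctured ball in $\CC^2$. As
$H^2(S^3,\Omega)=0$, it is diffeomorphic to the product of $E$ with the
punctured ball, and this product can be filled in by one elliptic curve. The
next result shows that a non-compact boundary can even be attached
holomorphically.

\begin{proposition}\label{prop:partial}
  Let $\Gamma \subset \SL_2(\ZZ[i])$ be the kernel of reduction modulo $3$.
  Then $X=\SL_2(\CC)/\Gamma$ has a smooth extension whose boundary is a divisor
  isomorphic to $\CC \times E$, where $E=\CC/3\ZZ[i]$.
\end{proposition}

\begin{proof}
  We keep the notation of the proof of Lemma~\ref{lem:cusp}. The only unit of
  $\ZZ[i]$ congruent to $1$ modulo $3$ is $1$, so $\Gamma_\infty=\Gamma \cap
  N$. Let
  \begin{equation*}
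    V=\{(x,u,t) \in \CC \times \CC \times E : |x|^2(1+|u|^2)<\varepsilon^2\}.
  \end{equation*}
  The map
  \begin{equation*}
    (x,u,t) \mapsto
    \begin{pmatrix}
      x & 0\\
      xu & x^{-1}
    \end{pmatrix}
    n(t)\,\Gamma
  \end{equation*}
  identifies $V \setminus \{x=0\}$ with an open subset of $U$. Glue $V$ to $X$
  along this map. If a sequence in $V \setminus \{x=0\}$ converges to a point
  of $\{x=0\}$, then $r$ tends to $0$, so the sequence diverges in $X$. The
  glued manifold is therefore Hausdorff, and the complement of $X$ in it is
  $\{x=0\} \cong \CC \times E$.
\end{proof}

\section{Quotients of finite volume}\label{Section:volume}

\subsection{Recap on lattices}
A \emph{lattice} in a Lie group $G$ is a discrete subgroup $\Gamma$ such that
$G/\Gamma$ has a finite non-zero invariant measure. General references are
\cite{Rag72} and, for complex groups, \cite{Win98}. The following reduction is
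a form of Borel's density theorem. We include the usual proof by invariant
measures on projective space, whose idea is due to Furstenberg \cite{Fur76}.

\begin{lemma}\label{lem:lattice}
  Every complex homogeneous space of finite volume is the quotient of a simply
  connected complex Lie group by a lattice.
\end{lemma}

\begin{proof}
  Let $X=G/H$ and $d=\dim_\CC H$. Sending a point to its isotropy algebra gives
  an equivariant map $\sigma:X \to \PP(\bigwedge^d \fg)$.

  Let $\xi \in \fg$, regarded as an endomorphism of $\bigwedge^d \fg$, and let
  $w \in \bigwedge^d \fg$ be non-zero. Then $\exp(t\xi)w$ is a finite sum of
  terms $t^m e^{\mu t} w_{\mu,m}$. Among the non-zero terms, consider those
  that maximise first $\operatorname{Re}\mu$ and then $m$. Their coefficients
  are eigenvectors for distinct eigenvalues. Hence every limit point of
  $[\exp(t\xi)w]$ as $t \to +\infty$ is represented by a sum of eigenvectors
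  whose eigenvalues have the same real part.

  By the Poincar\'e recurrence theorem, almost every $x \in X$ is recurrent
  under both $\exp(\xi)$ and $\exp(i\xi)$. For such $x$, the point $\sigma(x)$
  is represented by a sum of eigenvectors whose eigenvalues have the same real
  part and the same imaginary part. In other words, it is an eigenline of
  $\xi$. Letting $\xi$ run through a basis of $\fg$, we find a point $x$ such
  that $G$ fixes $\sigma(x)$. So $\fh$ is an ideal, and the identity component
  $H^0$ is normal. Then $H/H^0$ is a lattice in $G/H^0$, and we pass to the
  universal cover of this group.
\end{proof}

Now let $\Gamma$ be a lattice in a simply connected complex Lie group $G$, and
let $X=G/\Gamma$. A group containing a lattice is unimodular. The holomorphic
character $\det \Ad$ therefore has absolute value $1$, so it is trivial. Hence
$G$ has a non-zero bi-invariant canonical form. This descends to a
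$G$-invariant canonical form $\omega$ on $X$. Since the invariant measure on
$X$ is unique up to a scalar, $\omega$ is square-integrable.

Write $G=S \ltimes R$, where $R$ is the radical and $S$ is a simply connected
complex semisimple group. We use the following theorem of Wang \cite{Wan63}
(see also \cite[Chapter~VIII]{Rag72}). If a Levi subgroup of a connected Lie
group has no compact factors, then every lattice meets the radical in a
cocompact lattice, and its image in the quotient by the radical is a lattice.
A complex semisimple group has no compact factors, so the theorem applies.
Thus $F=R/(R \cap \Gamma)$ is a compact connected complex manifold, and the
image $\Lambda$ of $\Gamma$ in $G/R=S$ is a lattice. The projection
\begin{equation}\label{eq:fibration}
  p:X \to S/\Lambda
\end{equation}
is a holomorphic fibre bundle with fibre $F$. In particular, it is proper.

\subsection{Periods at infinity}
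It remains to find cycles with non-zero periods far out in $X$. In the
homogeneous case, we combine a maximal compact subgroup of $S$ with the fibres
of (\ref{eq:fibration}).

\begin{lemma}\label{lem:homogeneous}
  The form $\omega$ on $X=G/\Gamma$ is non-exact at infinity.
\end{lemma}

\begin{proof}
  We have $G/(R \cap \Gamma) \cong S \times F$, so the map
  \begin{equation*}
    \Phi:S \times F \to X, \qquad (s,\,r(R \cap \Gamma)) \mapsto sr\Gamma,
  \end{equation*}
  is a holomorphic covering. It satisfies $p(\Phi(s,y))=s\Lambda$. The form
  $\Phi^*\omega$ is invariant under left translations by $S$. Hence
  \begin{equation*}
    \Phi^*\omega=\omega_S \wedge \omega_F,
  \end{equation*}
  where $\omega_S$ is the bi-invariant form of Lemma~\ref{lem:period} and
  $\omega_F$ is a nowhere vanishing canonical form on $F$.

  Let $K \subset S$ be a maximal compact subgroup. For $s \in S$, define
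  \begin{equation*}
    \phi_s:K \times F \to X, \qquad (k,y) \mapsto \Phi(ks,y).
  \end{equation*}
  By Lemma~\ref{lem:period}, we have
  \begin{equation*}
    \int_{K \times F} \phi_s^*\omega \wedge \overline{\omega}_F
    =\pm \int_K \omega_S \cdot \int_F \omega_F \wedge \overline{\omega}_F \ne 0.
  \end{equation*}
  Since $\overline{\omega}_F$ is closed and $K \times F$ is a closed manifold,
  $\phi_s^*\omega$ is not exact. So $\omega$ is not exact on any open set
  containing the image of $\phi_s$. This image is the connected set
  $p^{-1}(Ks\Lambda)$.

  Given a compact set $Q \subset X$, put $Q'=p^{-1}(K\,p(Q))$. This is compact
  because $p$ is proper. If $x \notin Q'$ and $p(x)=s\Lambda$, then the image
  of $\phi_s$ contains $x$ and avoids $Q$. Hence $\omega$ is not exact on the
  component of $X \setminus Q$ containing $x$.
\end{proof}

For Clifford--Klein forms, the group $L$ need not act on the quotient. We
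translate the cycle in $G/H$ instead.

\begin{lemma}\label{lem:CK}
  On a standard complex Clifford--Klein form $X=\Gamma \backslash G/H$ of
  finite volume, the form $\omega$ of Lemma~\ref{lem:period} is
  square-integrable and non-exact at infinity.
\end{lemma}

\begin{proof}
  Let $Z=G/H$, with quotient map $q:Z \to X$, and let $L \supset \Gamma$ be as
  in the introduction. Choose a compact connected set $C \subset Z$ that
  contains $K/K_H$ and satisfies $LC=Z$.

  Let $\chi \ge 0$ be a continuous function on $Z$ with compact support that is
  positive on $C$. Using a Haar measure on $L$, put $\psi(z)=\int_L
  \chi(\ell^{-1}z)\,d\ell$. As the action is proper, $\psi$ is finite and
  continuous. It is $L$-invariant and positive on $C$, so it has a positive
  lower bound on $Z$. Integrating $\chi(\ell^{-1}z)$ over $\Gamma \backslash (L
  \times Z)$ in two ways gives
  \begin{equation*}
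    \int_X \psi\,|\omega|^2=\vol(\Gamma \backslash L) \int_Z \chi\,|\omega|^2<\infty.
  \end{equation*}
  Hence $\omega$ is square-integrable.

  Given a compact set $Q \subset X$, write $Q=q(\widetilde Q)$ with $\widetilde
  Q \subset Z$ compact. By properness, the set
  \begin{equation*}
    B=\{\ell \in L : \ell C \cap \widetilde Q \ne \emptyset\}
  \end{equation*}
  is compact. Put $Q'=Q \cup q(BC)$. Let $x \notin Q'$ and write $x=q(\ell c)$
  with $\ell \in L$ and $c \in C$. If $q(\ell C)$ met $Q$, we would have
  $\gamma\ell \in B$ for some $\gamma \in \Gamma$, and then $x=q(\gamma\ell c)
  \in Q'$. So the connected set $q(\ell C)$ lies in the component of $X
  \setminus Q$ containing $x$. It contains the image of the closed manifold
  $\ell \cdot K/K_H$, over which $\omega$ has non-zero integral by
  Lemma~\ref{lem:period}. Thus $\omega$ is not exact on this component.
\end{proof}

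\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemmas~\ref{lem:lattice}, \ref{lem:homogeneous} and \ref{lem:CK}, the
  manifold $X$ carries a square-integrable canonical form $\omega$ that is
  non-exact at infinity. Part (\ref{item:end}) follows from
  Proposition~\ref{prop:criterion}. As $X$ is not compact, a compactification
  would have a non-empty compact analytic boundary, so none exists.

  For (\ref{item:cover}), let $h:X' \to X$ be a proper surjective holomorphic
  map from a connected manifold of the same dimension. It has a degree $\delta
  \ge 1$, and $h^*\omega$ is square-integrable. Suppose that $X'$ has a
  compactification. By Proposition~\ref{prop:exact}, we have $h^*\omega=d\beta$
  outside a compact set $C \subset X'$. On $X \setminus h(C)$, pushing forward
  gives the identity of currents
  \begin{equation*}
    \delta\,\omega=h_*h^*\omega=d(h_*\beta).
  \end{equation*}
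  Currents and smooth forms compute the same cohomology, so $\omega$ is exact
  on $X \setminus h(C)$. This is impossible, because $X$ is not compact and
  $\omega$ is non-exact at infinity.

  For (\ref{item:open}), we may assume that $G$ is simply connected, so that
  $S=\SL_2(\CC)$. Since (\ref{eq:fibration}) is proper and $X$ is not compact,
  the lattice $\Lambda$ is not cocompact. It therefore has a cusp of rank two.
  Take $U \subset S/\Lambda$ and $f$ from Lemma~\ref{lem:cusp}. As $p$ is a
  fibre bundle with compact connected fibre, $p^{-1}(U)$ and $f \circ p$
  satisfy the hypotheses of Lemma~\ref{lem:rado} on $X$. A compact extension of
  $X$ would thus give an extension with non-empty compact analytic boundary,
  contradicting (\ref{item:end}).
\end{proof}

\end{document}
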